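\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\dz}{\mathrm{d}z}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Regularity for the fractional $p$-Laplace equation by one iteration]
{Regularity for the fractional $p$-Laplace equation\\ by one De Giorgi iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

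\begin{abstract}
A short, self-contained proof is given of the higher Sobolev and H\"older
estimates of B\"ogelein, Duzaar, Liao, Molica Bisci and Servadei for the
fractional $p$-Laplace equation of order $s$ with $p\ge2$. The two regimes
$$0<s\le\tfrac{p-2}{p}\quad\mbox{and}\quad\tfrac{p-2}{p}<s<1$$
are treated together, by one De Giorgi iteration on truncated finite
differences. In the second regime the argument gives a Lipschitz bound,
and all constants are stable as $s\uparrow1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns locally bounded, local weak solutions of
\begin{equation}\label{PDE}
    (-\Delta_p)^s u(x):=\mathrm{p.v.}\int_{\R^N}
    \frac{2|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,\dy=0
\end{equation}
in a bounded open set $\Omega\subset\R^N$, where $N\ge2$, $p\ge2$ and
$s\in(0,1)$; see Definition~\ref{def:sol}. B\"ogelein, Duzaar, Liao,
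Molica Bisci \& Servadei \cite{BDLMS} showed that such solutions have almost
$\frac{sp}{p-2}$ derivatives in every $L^q$ when $s\le\frac{p-2}p$, and a
fractionally differentiable gradient in every $L^q$ when $s>\frac{p-2}p$.
Their proof uses four iteration schemes: in each regime, one raises the
differentiability and another raises the integrability.

Our {\bf main contribution} is a proof of all these results with a single
iteration. It leads from the natural $W^{s,p}$-energy directly to the final
modulus of continuity, and the Sobolev estimates follow from that modulus.
We use no earlier regularity result and no viscosity theory. The two facts
about fractional spaces that we need are proved in Lemma~\ref{lem:diff}.

\subsection{Statement of the main results}
In the three theorems below, $u$ is a locally bounded, local weak solution
of \eqref{PDE}, $B_R\equiv B_R(x_o)\Subset\Omega$ is an arbitrary ball, and
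\begin{equation}\label{def:K}
    \mathbf K:=R^{s-\frac Np}(1-s)^{\frac1p}[u]_{W^{s,p}(B_R)}
    +\|u\|_{L^\infty(B_R)}+\Tail(u;R).
\end{equation}
The tail is defined in \eqref{def:tail}. The central estimate is common to
both regimes.

\begin{theorem}[H\"older and Lipschitz regularity]\label{thm:main}
Let $p\ge2$, $s\in(0,1)$, $\gamma\in[s,1]$, and suppose that
\begin{equation}\label{def:kappa}
    \kappa:=sp-\gamma(p-2)\ge\kappa_o>0.
\end{equation}
Then $u\in C^{0,\gamma}_{\rm loc}(\Omega)$, and with $C=C(N,p,\kappa_o)$ we have
$$
    [u]_{C^{0,\gamma}(B_{R/2})}\le CR^{-\gamma}\,\mathbf K.
$$
\end{theorem}

In the first regime it gives \cite[Theorems~1.1 \& 1.2]{BDLMS}.

\begin{theorem}[Almost $W^{\frac{sp}{p-2},q}$-regularity]\label{thm:sub}
Let $p>2$, $s\in(0,\frac{p-2}p]$, $\gamma\in(0,\frac{sp}{p-2})$ and
$q\in[p,\infty)$. Then
$u\in C^{0,\gamma}_{\rm loc}(\Omega)\cap W^{\gamma,q}_{\rm loc}(\Omega)$, and
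with $C=C(N,p,s,\gamma)$ we have
$$
    [u]_{C^{0,\gamma}(B_{R/2})}\le CR^{-\gamma}\,\mathbf K,
    \qquad
    [u]_{W^{\gamma,q}(B_{R/2})}\le CR^{\frac Nq-\gamma}\,\mathbf K.
$$
\end{theorem}

In the second regime we obtain \cite[Theorems~1.3--1.6]{BDLMS}, together
with the endpoints $q=\infty$ and $\gamma=1$ in \eqref{est:grad}.

\begin{theorem}[Gradient regularity]\label{thm:super}
Let $p\ge2$, $s\in(\frac{p-2}p,1)$ and $0<\kappa_o\le sp-(p-2)$. Then
$u\in W^{1,\infty}_{\rm loc}(\Omega)$, and for $q\in[p,\infty]$ and
$\gamma\in(0,1]$ we have
\begin{equation}\label{est:grad}
    \|\nabla u\|_{L^q(B_{R/2})}\le CR^{\frac Nq-1}\,\mathbf K,
    \qquad
    [u]_{C^{0,\gamma}(B_{R/2})}\le CR^{-\gamma}\,\mathbf K.
\end{equation}
Moreover, $\nabla u\in W^{\alpha,q}_{\rm loc}(\Omega)$ for $q\in[p,\infty)$
and $\alpha\in\big(0,\frac{sp-(p-2)}q\big)$, with
\begin{equation}\label{est:frac-grad}
    [\nabla u]_{W^{\alpha,q}(B_{R/2})}
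    \le\frac{CR^{\frac Nq-1-\alpha}}{(sp-(p-2)-\alpha q)^{1/q}}\,\mathbf K.
\end{equation}
Here $C=C(N,p,\kappa_o)$. In particular, the estimates are stable as
$s\uparrow1$.
\end{theorem}

\subsection{Brief summary of the state of the art}
Local boundedness and H\"older continuity with a small exponent are due to
Di Castro, Kuusi \& Palatucci \cite{DKP}. Higher regularity has been reached
along two routes.

The first uses difference quotients. It was opened by Brasco \& Lindgren
\cite{BL}, and led Brasco, Lindgren \& Schikorra \cite{BLS} to all H\"older
exponents below $\min\{1,\frac{sp}{p-1}\}$. The threshold $\frac{sp}{p-2}$
was found in \cite{BDLMS}. Diening, Kim, Lee \& Nowak \cite{DKLN} obtained
the same differentiability for $q=p$, and allowed a right-hand side. In all
these works regularity is gained through a sequence of function spaces.

The second route is the method of Ishii \& Lions \cite{IL}. With it,
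Biswas \& Topp \cite{BT} proved Lipschitz continuity for $sp>p-1$ and bounded
right-hand sides; see Xiao \cite{Xiao} for the sharp modulus at $sp=p-1$.
For \eqref{PDE}, Biswas \& Sen \cite{BS} reached the whole range of
exponents in Theorem~\ref{thm:main}. Thus the qualitative part of that
theorem is known. Their proof improves the H\"older exponent in stages, and
it rests on the continuity of weak solutions and on their identification
with viscosity solutions \cite{KKL}. The resulting bounds are not stable as
$s\uparrow1$; see \cite[Remark~1.2]{BS}. Finally, Giovagnoli, Jesus \&
Silvestre \cite{GJS} went from Lipschitz continuity to H\"older continuity
of the gradient when $sp>p-2$. That result is not reproved here.

\subsection{Novel techniques}
Write $\btau_hu=u(\cdot+h)-u$. We apply De Giorgi's method \cite{DG} to all
finite differences at once, through the quantity
\begin{equation}\label{def:Y}
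    \mathbf Y(k,r):=\sup_{0<|h|\le1}\frac1{|h|^s}
    \big\|\big(|\btau_hu|-k|h|^\gamma\big)_+\big\|_{L^p(B_r)}.
\end{equation}
It contains two different exponents. The normalization uses the
\emph{known} order $s$, so that $\mathbf Y$ is finite from the start. The
level uses the \emph{desired} order $\gamma$, so that $\mathbf Y=0$ is the
assertion. No intermediate order appears. Moreover, the coefficient
$|\btau_zu|^{p-2}$ in the equation for $\btau_hu$ is controlled by the same
supremum.

Raising the level $k$ produces the factor $|h|^{sp-\gamma(p-2)}$ in the
energy inequality. For long steps $h$ we continue as in De Giorgi's
argument. Short steps are doubled until they are long, using the following
observation: if two consecutive increments of $u$ exceed a level, then their
sum exceeds twice that level. The doubling errors form a geometric series,
which converges precisely when $sp>\gamma(p-2)$.

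To our knowledge, the iteration of \eqref{def:Y} is new. Several of its
ingredients are not. Comparing $u(x)-u(y)$ with $k|x-y|^\gamma$ is the
starting point of \cite{IL}. Doubling of untruncated differences is
Marchaud's argument \cite{Marchaud}. De Giorgi iterations that use only
fractional differentiability of a truncated gradient are due to Mingione
\cite{Mingione}, and the two-sided truncation used below is the
``shortening'' of \cite{BDNS}. Our energy inequality is a truncated
counterpart of those in \cite{BL,BDLMS}. For the tail we borrow two ideas:
the translation should act on the kernel \cite[Lemma~3.1]{BDLMS}, and
long-range interactions can be treated as a right-hand side \cite{DKLN}.

\section{Preliminaries}

\subsection{Notation and definitions}
Throughout, $p\ge2$, $s\in(0,1)$ and $V(a):=|a|^{p-2}a$. If $p=2$, any power
with exponent $p-2$ is read as $1$. Constants $C\ge1$ may change between
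occurrences, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. We use the
semi-norms
$$
    [w]_{C^{0,\gamma}(B)}:=\sup_{x\ne y\in B}\frac{|w(x)-w(y)|}{|x-y|^\gamma},
    \qquad
    [w]^q_{W^{\gamma,q}(B)}:=\iint_{B\times B}
    \frac{|w(x)-w(y)|^q}{|x-y|^{N+\gamma q}}\,\dx\dy.
$$
A measurable function $u$ belongs to $L^{p-1}_{sp}(\R^N)$ if
$|u|^{p-1}(1+|x|)^{-N-sp}$ is integrable. Its {\bf tail} with respect to
$B_R(x_o)$ is
\begin{equation}\label{def:tail}
    \Tail(u;R):=\bigg[R^{sp}\int_{\R^N\setminus B_R(x_o)}
    \frac{|u(x)|^{p-1}}{|x-x_o|^{N+sp}}\,\dx\bigg]^{\frac1{p-1}}.
\end{equation}

\begin{definition}[Local weak solution]\label{def:sol}
We call $u\in W^{s,p}_{\rm loc}(\Omega)\cap L^{p-1}_{sp}(\R^N)$ a local weak
solution of \eqref{PDE} if
\begin{equation}\label{weak}
    \iint_{\R^N\times\R^N}
    \frac{V(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,\dx\dy=0
\end{equation}
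for all $\varphi\in W^{s,p}(\Omega)$ with compact support in $\Omega$,
extended by zero.
\end{definition}

\subsection{Algebraic inequalities}
For $\lambda\ge0$ we define the odd, $1$-Lipschitz truncation
$$
    T_\lambda(a):=\sign(a)\,(|a|-\lambda)_+.
$$
The first inequality will be used to double the step.

\begin{lemma}\label{lem:double}
For $a,b\in\R$ and $0\le\mu\le2\lambda$ we have
$$
    |T_\lambda(a)|\le\tfrac12|T_\mu(a+b)|+|T_\lambda(a)-T_\lambda(b)|.
$$
\end{lemma}

\begin{proof}
If $T_\lambda(a)T_\lambda(b)\le0$, the last term alone suffices. Otherwise we
may assume that both factors are positive. Then
$T_\lambda(a)+T_\lambda(b)=a+b-2\lambda\le T_\mu(a+b)$. Add
$T_\lambda(a)-T_\lambda(b)$ and divide by $2$.
\end{proof}

The second inequality expresses the monotonicity of the operator in the
presence of a truncation and a cut-off function.

\begin{lemma}\label{lem:mono}
Let $\lambda\ge0$, $A,w_1,w_2\in\R$ and $\eta_1,\eta_2\in[0,1]$. Put
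$v_i:=T_\lambda(w_i)$ and $E:=(|v_1|+|v_2|)|\eta_1-\eta_2|$. Then, with
$C=C(p)$,
\begin{align*}
    \big(V(A+w_1-w_2)&-V(A)\big)\big(\eta_1^pv_1-\eta_2^pv_2\big)\\
    &\ge\tfrac1C|\eta_1v_1-\eta_2v_2|^p-C(|A|+E)^{p-2}E^2.
\end{align*}
\end{lemma}

\begin{proof}
Exchanging the indices and replacing $A$ by $-A$ changes neither side, so we
may assume $\eta_1\ge\eta_2$. The numbers $b_i:=w_i-v_i$ satisfy
$|b_i|\le\lambda$ and $v_ib_i=\lambda|v_i|$. Hence
$$
    (b_1-b_2)\big(\eta_1^pv_1-\eta_2^pv_2\big)
    =\eta_1^pv_1(b_1-b_2)+\eta_2^pv_2(b_2-b_1)\ge0.
$$
Since $V$ is increasing, the left-hand side of the claim does not increase
when $w_1-w_2$ is replaced by $D:=v_1-v_2$. Now $V(A+D)-V(A)=mD$, where
$$
    2^{2-p}|D|^{p-2}\le m:=(p-1)\int_0^1|A+tD|^{p-2}\,\dt
    \le(p-1)(|A|+|D|)^{p-2};
$$
the integral is smallest for $A=-D/2$. Put $X:=\eta_1|D|$. Using
$0\le\eta_1^p-\eta_2^p\le p\eta_1^{p-1}(\eta_1-\eta_2)$ and then Young's
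inequality twice, we find
\begin{align*}
    mD\big(\eta_1^pD+(\eta_1^p-\eta_2^p)v_2\big)
    &\ge m\eta_1^{p-2}\big(X^2-pXE\big)
    \ge\tfrac12m\eta_1^{p-2}\big(X^2-p^2E^2\big)\\
    &\ge2^{1-p}X^p-C(|A|+X)^{p-2}E^2\\
    &\ge2^{-p}X^p-C(|A|+E)^{p-2}E^2.
\end{align*}
The claim follows, because $|\eta_1v_1-\eta_2v_2|\le X+E$.
\end{proof}

\subsection{Finite differences and fractional Sobolev spaces}
For $g\in L^p(\R^N)$ we write
$$
    \langle g\rangle:=\sup_{h\ne0}\frac{\|\btau_hg\|_p}{|h|^s}.
$$
Both estimates in the next lemma are well known; for the first compare
\cite[Proposition~2.6]{BL}.

\begin{lemma}\label{lem:diff}
There is $C=C(N,p)$ such that for $g\in L^p(\R^N)$ and $t\in(0,1]$,
\begin{equation}\label{est:nikol}
    \langle g\rangle^p\le C(1-s)\int_{|z|<t}
    \frac{\|\btau_zg\|_p^p}{|z|^{N+sp}}\,\dz+\frac C{t^p}\|g\|_p^p.
\end{equation}
If $\{g\ne0\}$ has finite measure, then also
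\begin{equation}\label{est:small-set}
    \|g\|_p\le C\,|\{g\ne0\}|^{\frac sN}\langle g\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The function $m(z):=\|\btau_zg\|_p$ is subadditive and bounded by
$2\|g\|_p$. The bound takes care of steps $|h|>t$. For $0<r\le|h|\le t$, let
$n:=\lceil|h|/r\rceil\le2|h|/r$ and $\xi:=h/n$. If $z\in B_{r/2}(\xi/2)$, then
$|z|<r$, $|\xi-z|<r$, and $m(h)\le n\,(m(z)+m(\xi-z))$. Averaging the $p$-th
power over these $z$ gives
$$
    r^pm(h)^p\le\frac{C|h|^p}{r^N}\int_{|z|<r}m(z)^p\,\dz.
$$
We multiply by $r^{-sp-1}$ and integrate over $r\in(0,|h|)$. By Fubini's
theorem,
$$
    \frac{|h|^{p-sp}}{(1-s)p}\,m(h)^p
    \le C|h|^p\int_{|z|<|h|}\frac{m(z)^p}{|z|^{N+sp}}\,\dz,
$$
and \eqref{est:nikol} follows.

For \eqref{est:small-set} we may assume $\|g\|_p>0$, and choose $r$ with
$|B_r|=2|\{g\ne0\}|$. For each $x$ we have $g(x+z)=0$ on at least half of
$\{|z|<r\}$. Therefore
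$$
    |g(x)|^p\le\frac2{|B_r|}\int_{|z|<r}|\btau_zg(x)|^p\,\dz.
$$
Integration in $x$ yields $\|g\|_p^p\le2r^{sp}\langle g\rangle^p$.
\end{proof}

\section{Energy inequality}\label{sec:energy}

Translations, dilations and constant multiples of solutions are solutions.
The quantity $\mathbf K$ is invariant under the first two operations and
homogeneous under the third. We therefore work with balls centered at the
origin and with a locally bounded, local weak solution $u$ such that
\begin{equation}\label{normal}
    B_{10}\Subset\Omega
    \quad\mbox{and}\quad
    \mathbf K\le1,
    \quad\mbox{where $\mathbf K$ is taken on $B_{10}$.}
\end{equation}

\subsection{Tail estimate}
For $\rho\in(0,1]$ we split the kernel as $|z|^{-N-sp}=S_\rho(z)+G_\rho(z)$,
where
$$
    G_\rho(z):=\max\{|z|,\rho\}^{-N-sp}.
$$
The singular part $S_\rho$ vanishes outside $B_\rho$, and
\begin{equation}\label{est:S}
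    0\le S_\rho(z)\le|z|^{-N-sp}\ \mbox{ in $B_\rho$},
    \qquad
    S_\rho(z)\ge\tfrac12|z|^{-N-sp}\ \mbox{ in $B_{\rho/2}$}.
\end{equation}
Since $G_\rho$ is Lipschitz continuous, it contributes a Lipschitz term of
order zero.

\begin{lemma}\label{lem:tail}
Assume \eqref{normal}. Then
$$
    F(x,t):=\int_{\R^N}V(t-u(y))\,G_\rho(x-y)\,\dy
$$
converges absolutely, and is bounded and Lipschitz continuous on
$B_{10}\times[-1,1]$. Its Lipschitz constant is at most
$C(N,p)s^{-1}\rho^{-N-p-1}$.
\end{lemma}

\begin{proof}
For $x\in B_{10}$ we have $1+|y|\le12\rho^{-1}\max\{|x-y|,\rho\}$. As
$|\nabla G_\rho|\le(N+p)\rho^{-1}G_\rho$ almost everywhere, this gives
$$
    G_\rho(x-y)+|\nabla G_\rho(x-y)|\le C\rho^{-N-p-1}(1+|y|)^{-N-sp}.
$$
For $|t|\le1$, both $|V(t-u(y))|$ and $V'(t-u(y))$ are at most
$p(1+|u(y)|)^{p-1}$. It remains to note that, by \eqref{normal},
\[
    \int_{\R^N}\frac{(1+|u(y)|)^{p-1}}{(1+|y|)^{N+sp}}\,\dy\le\frac{C(N,p)}s.
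    \qedhere
\]
\end{proof}

\subsection{Energy inequality for truncated differences}
Fix $\gamma\in[s,1]$. For $k\in[0,1]$, $0<|h|\le1$ and $r\le8$ we set
$$
    v_{h,k}:=T_{k|h|^\gamma}(\btau_hu),
    \quad\mbox{so that}\quad
    \mathbf Y(k,r)=\sup_{0<|h|\le1}\frac{\|v_{h,k}\|_{L^p(B_r)}}{|h|^s}.
$$
This quantity is non-increasing in $k$ and non-decreasing in $r$. It is
finite, since
\begin{equation}\label{est:start}
    \mathbf Y(0,8)\le C(N,p)\,\mathbf K.
\end{equation}
To see this, take $\zeta\colon\R^N\to[0,1]$ with $\zeta=1$ in $B_9$,
$\zeta=0$ outside $B_{19/2}$, and Lipschitz constant $2$. Then
$\mathbf Y(0,8)\le\langle\zeta u\rangle$. For $|z|<\frac12$, the difference
$\btau_z(\zeta u)(x)$ vanishes unless $x,x+z\in B_{10}$, and its modulus is
at most $|\btau_zu(x)|+2|z|\|u\|_{L^\infty(B_{10})}$. So \eqref{est:start}
follows from \eqref{est:nikol} with $t=\frac12$.

The next proposition is the only place where the equation is used.

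\begin{proposition}[Energy inequality]\label{prop:energy}
Assume \eqref{normal}. Let $6\le r<R\le8$ and $\rho:=\frac13(R-r)$. Let
$\eta\colon\R^N\to[0,1]$ have Lipschitz constant $1/\rho$, with $\eta=1$ in
$B_{r+\rho}$ and $\eta=0$ outside $B_{r+2\rho}$. Then, for $k\in[0,1]$ and
$0<|h|\le1$, the function $v:=v_{h,k}$ satisfies
$$
    \langle\eta v\rangle^p\le\frac{C(N,p)}{s\rho^{N+p+1}}
    \bigg[\mathbf Y(k,R)^{p-2}\|v\|_{L^p(B_R)}^2
    +\int_{B_R}\big(|v|+|h|^\gamma\big)|v|\,\dx\bigg].
$$
\end{proposition}

\begin{proof}
Denote the square bracket by $\mathbf M$. We split the kernel in
\eqref{weak}, put $y=x+z$ in the singular part, and use the symmetry in
$x,y$ in the other part. For test functions supported in $B_9$ this gives
$$
    \int_{B_\rho}\int_{\R^N}V(\btau_zu)\,\btau_z\varphi\,\dx\,S_\rho(z)\,\dz
    =-2\int_{\R^N}F(x,u(x))\,\varphi(x)\,\dx.
$$
All integrals converge absolutely, by $u\in W^{s,p}(B_{10})$ and
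Lemma~\ref{lem:tail}. Since $\eta$ and the truncation are Lipschitz
continuous, both $\varphi:=\eta^pv$ and $\varphi(\cdot-h)$ are admissible. We
subtract the identity for the first from that for the second, after
shifting $x$ by $h$ in the latter. With
$$
    \mathbf I(z):=\int_{\R^N}
    \big(V(\btau_zu+\btau_z\btau_hu)-V(\btau_zu)\big)\,\btau_z(\eta^pv)\,\dx,
$$
the result is
\begin{align}\label{est:upper}
    \int_{B_\rho}\mathbf I(z)S_\rho(z)\,\dz
    &=-2\int_{B_R}\big(F(x+h,u(x+h))-F(x,u(x))\big)\eta^pv\,\dx\nonumber\\
    &\le\frac{C\,\mathbf M}{s\rho^{N+p+1}}.
\end{align}
Here we used Lemma~\ref{lem:tail} and $|h|+|\btau_hu|\le|v|+2|h|^\gamma$.

To {\bf estimate $\mathbf I(z)$ from below} for $0<|z|<\rho$, we apply
Lemma~\ref{lem:mono} with $\lambda=k|h|^\gamma$ and $A=\btau_zu(x)$. For
$w_1,\eta_1$ and $w_2,\eta_2$ we take the values of $\btau_hu,\eta$ at $x+z$
and at $x$, respectively. The term $E$ vanishes unless $x,x+z\in B_R$. In
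that case, since $|v|\le2$ in $B_R$ and $k|z|^\gamma\le|z|^s$, we have
$$
    E\le\frac{|z|}\rho\big(|v(x)|+|v(x+z)|\big),
    \qquad
    |A|+E\le|v_{z,k}(x)|+\frac{5|z|^s}\rho.
$$
H\"older's inequality and $\|v_{z,k}\|_{L^p(B_R)}\le|z|^s\,\mathbf Y(k,R)$
now give
$$
    \int_{\R^N}(|A|+E)^{p-2}E^2\,\dx
    \le\frac{C|z|^{2+s(p-2)}}{\rho^p}
    \Big[\mathbf Y(k,R)^{p-2}\|v\|^2_{L^p(B_R)}+\|v\|_{L^2(B_R)}^2\Big].
$$
Consequently,
$$
    \|\btau_z(\eta v)\|_p^p
    \le C\,\mathbf I(z)+C\rho^{-p}|z|^{sp+2(1-s)}\,\mathbf M.
$$
We multiply by $(1-s)S_\rho(z)$ and integrate over $B_\rho$. By
\eqref{est:S}, \eqref{est:upper} and the identity
$(1-s)\int_{B_1}|z|^{2(1-s)-N}\dz=\frac N2|B_1|$, we obtain
$$
    (1-s)\int_{B_{\rho/2}}\frac{\|\btau_z(\eta v)\|_p^p}{|z|^{N+sp}}\,\dz
    \le\frac{C\,\mathbf M}{s\rho^{N+p+1}}.
$$
Since also $\|\eta v\|_p^p\le2^{p-2}\mathbf M$, the claim follows from
\eqref{est:nikol} with $t=\rho/2$.
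\end{proof}

\section{H\"older and Lipschitz regularity}\label{sec:holder}

In this section we prove Theorem~\ref{thm:main}. Thus $\gamma\in[s,1]$
satisfies \eqref{def:kappa}. From $\gamma\ge s$ we get
$$
    \kappa_o\le\kappa\le2s.
$$
In particular, the factor $1/s$ in Proposition~\ref{prop:energy} is at most
$2/\kappa_o$. All constants in this section depend only on $N$, $p$ and
$\kappa_o$.

\begin{proposition}[De Giorgi iteration]\label{prop:DG}
There exists $\eps=\eps(N,p,\kappa_o)\in(0,1]$ such that, if \eqref{normal}
holds with $\mathbf K\le\eps$, then for every $|h|\le1$ we have
$$
    |\btau_hu|\le|h|^\gamma\quad\mbox{a.e.\ in $B_7$.}
$$
\end{proposition}

\begin{proof}
For $j\in\N_0$ let
$$
    k_j:=1-2^{-j},\qquad r_j:=7+2^{-j},\qquad Y_j:=\mathbf Y(k_j,r_j).
$$
As $\mathbf Y(1,7)\le Y_j$, it suffices to show that $Y_j\to0$. We may assume
that all $Y_j$ are positive. By \eqref{est:start}, we have $Y_j\le Y_0\le1$
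if $\eps$ is small. Fix $j$, and take $\eta$ as in
Proposition~\ref{prop:energy} for $r=r_{j+1}$ and $R=r_j$, so that
$\rho=2^{-j}/6$. For $0<|h|\le1$ we abbreviate
$$
    v_h:=v_{h,k_{j+1}},\qquad
    A_h:=B_{r_j}\cap\{v_h\ne0\},\qquad
    y(h):=\frac{\|v_h\|_{L^p(B_{r_{j+1}})}}{|h|^s}.
$$
Our aim is to bound $Y_{j+1}=\sup_hy(h)$.

\smallskip
{\bf Step 1: Raising the level.}
On $A_h$ we have $|v_{h,k_j}|=|v_h|+2^{-j-1}|h|^\gamma$. Therefore
\begin{equation}\label{est:level}
    \int_{A_h}\big(|v_h|+|h|^\gamma\big)^p\,\dx\le2^{(j+1)p}|h|^{sp}Y_j^p.
\end{equation}
Since $p\ge2$, it follows that
$$
    \int_{B_{r_j}}\big(|v_h|+|h|^\gamma\big)|v_h|\,\dx
    \le|h|^{-\gamma(p-2)}\int_{A_h}\big(|v_h|+|h|^\gamma\big)^p\,\dx
    \le2^{(j+1)p}|h|^\kappa Y_j^p.
$$
Moreover,
$\mathbf Y(k_{j+1},r_j)^{p-2}\|v_h\|^2_{L^p(B_{r_j})}
\le|h|^{2s}Y_j^p\le|h|^\kappa Y_j^p$.
Hence Proposition~\ref{prop:energy} yields
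\begin{equation}\label{est:gain}
    \langle\eta v_h\rangle\le C^{j+1}|h|^{\frac\kappa p}\,Y_j.
\end{equation}
We use this in two ways, according to whether $|h|$ is above or below
$$
    H:=\rho\,Y_j^{\frac p{2(N+p)}}\le\rho.
$$

{\bf Step 2: Long steps.}
Let $H<|h|\le1$. The function $\eta v_h$ vanishes outside $A_h$, and
\eqref{est:level} implies $|A_h|\le(2^{j+1}Y_j/|h|)^p$. From
\eqref{est:small-set}, \eqref{est:gain} and the choice of $H$ we get
\begin{equation}\label{est:long}
    y(h)\le\frac{C|A_h|^{\frac sN}}{|h|^s}\langle\eta v_h\rangle
    \le C^{j+1}H^{-\frac{s(N+p)}N}Y_j^{1+\frac{sp}N}
    \le C^{j+1}Y_j^{1+\frac{sp}{2N}}.
\end{equation}

{\bf Step 3: Short steps.}
Let $0<|h|\le H$ and $x\in B_{r_{j+1}}$, so that $\eta(x)=\eta(x+h)=1$. We
apply Lemma~\ref{lem:double} with
$$
    a=\btau_hu(x),\quad b=\btau_hu(x+h),\quad
    \lambda=k_{j+1}|h|^\gamma,\quad\mu=k_{j+1}|2h|^\gamma.
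$$
Here $a+b=\btau_{2h}u(x)$, and $\mu\le2\lambda$ because $\gamma\le1$. We obtain
$|v_h|\le\frac12|v_{2h}|+|\btau_h(\eta v_h)|$ in $B_{r_{j+1}}$. Taking norms
and using \eqref{est:gain}, we find
$$
    y(h)\le2^{s-1}y(2h)+\langle\eta v_h\rangle
    \le y(2h)+C^{j+1}|h|^{\frac\kappa p}\,Y_j.
$$
Choose $n\in\N$ with $H<2^n|h|\le2H$, and note that $2H\le1$. Adding the last
inequality for the steps $h,2h,\dots,2^{n-1}h$ gives
\begin{equation}\label{est:short}
    y(h)\le y(2^nh)+\frac{C^{j+1}H^{\frac\kappa p}\,Y_j}{1-2^{-\kappa/p}}
    \le y(2^nh)+C^{j+1}Y_j^{1+\frac\kappa{2(N+p)}}.
\end{equation}
The term $y(2^nh)$ is covered by \eqref{est:long}.

\smallskip
{\bf Step 4: Conclusion.}
Let $\delta:=\frac{\kappa_o}{2(N+p)}\le\frac{sp}{2N}$. As $Y_j\le1$,
estimates \eqref{est:long} and \eqref{est:short} show that
$$
    Y_{j+1}\le C_*^{j+1}Y_j^{1+\delta}\qquad\mbox{for all $j\in\N_0$,}
$$
with $C_*=C_*(N,p,\kappa_o)\ge2$. By \eqref{est:start} we can fix $\eps$ so
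small that $Y_0^\delta\le C_*^{-1-1/\delta}$. Then induction gives
$Y_j\le C_*^{-j/\delta}Y_0$, and hence $Y_j\to0$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:main}}]
We may assume $\mathbf K>0$. Proposition~\ref{prop:DG} applies to
\begin{equation}\label{rescale}
    \tilde u(x):=\frac\eps{\mathbf K}\,u\Big(x_o+\frac R{10}x\Big).
\end{equation}
By mollification, $\tilde u$ has a representative with
$|\tilde u(x)-\tilde u(y)|\le|x-y|^\gamma$ for all $x,y\in B_5$ with
$|x-y|\le1$. For $|x-y|>1$ we use $|\tilde u|\le1$. Thus
$[\tilde u]_{C^{0,\gamma}(B_5)}\le2$, and scaling back proves the theorem with
$C=20/\eps$.
\end{proof}

\section{Higher Sobolev regularity}\label{sec:sobolev}

\subsection{The case $s\in(0,\frac{p-2}p]$}
Here it only remains to integrate the H\"older estimate.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:sub}}]
Let $\tilde\gamma$ be the midpoint of $\max\{s,\gamma\}$ and
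$\frac{sp}{p-2}\le1$. Theorem~\ref{thm:main} applies with the exponent
$\tilde\gamma$ and gives
$$
    |u(x)-u(y)|\le C\,\mathbf K\Big(\frac{|x-y|}R\Big)^{\tilde\gamma}
    \qquad\mbox{for $x,y\in B_{R/2}$.}
$$
Since $\tilde\gamma>\gamma$, this implies the $C^{0,\gamma}$-estimate, and also
\[
    [u]^q_{W^{\gamma,q}(B_{R/2})}
    \le\frac{(C\mathbf K)^q|B_{R/2}|}{R^{\tilde\gamma q}}
    \int_{|z|<R}|z|^{(\tilde\gamma-\gamma)q-N}\,\dz
    \le(C\mathbf K)^qR^{N-\gamma q}.\qedhere
\]
\end{proof}

\subsection{The case $s\in(\frac{p-2}p,1)$}
Now the exponent $\gamma=1$ is admissible in \eqref{def:kappa}, with
$\kappa=sp-(p-2)$. Once the gradient is bounded, one more use of the energy
inequality gives its differentiability for every $q$.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:super}}]
Theorem~\ref{thm:main} gives $[u]_{C^{0,1}(B_{R/2})}\le C\mathbf K/R$, which
implies \eqref{est:grad}. For \eqref{est:frac-grad} we pass to the function
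\eqref{rescale} and call it $u$ again. By Proposition~\ref{prop:DG}, we have
$|\btau_hu|\le|h|$ in $B_7$ for $|h|\le1$. Hence $u\in W^{1,\infty}(B_7)$ and
$|\nabla u|\le1$ there.

We apply Proposition~\ref{prop:energy} with $\gamma=1$, $k=0$, $r=6$ and
$R=7$. Then $v=\btau_hu$, and we obtain
$\langle\eta\btau_hu\rangle^p\le C|h|^2$. Since $sp+2=p+\kappa$, this gives
\begin{equation}\label{est:second}
    \|\btau_z\btau_hu\|_{L^p(B_6)}\le Ct^{1+\frac\kappa p}
    \qquad\mbox{whenever $|z|=|h|=t\le\tfrac13$.}
\end{equation}
Fix a unit vector $e$ and let $D_t:=t^{-1}\btau_{te}u$. Then
$D_{2t}-D_t=(2t)^{-1}\btau_{te}\btau_{te}u$, and $D_t\to\partial_eu$ in
$L^p(B_6)$ as $t\downarrow0$. For $t\le\frac13$ we deduce from
\eqref{est:second} that
$$
    \|D_t-\partial_eu\|_{L^p(B_6)}
    \le\sum_{i=1}^\infty\|D_{2^{1-i}t}-D_{2^{-i}t}\|_{L^p(B_6)}
    \le Ct^{\frac\kappa p}.
$$
Choosing $t=|z|\le\frac13$ and using \eqref{est:second} again, we find
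$$
    \|\btau_z\partial_eu\|_{L^p(B_5)}
    \le2\|D_t-\partial_eu\|_{L^p(B_6)}+\|\btau_zD_t\|_{L^p(B_5)}
    \le C|z|^{\frac\kappa p}.
$$
Because $|\nabla u|\le1$, it follows for every $q\in[p,\infty)$ that
$$
    \int_{B_5\cap(B_5-z)}|\btau_z\nabla u|^q\,\dx\le C2^q|z|^\kappa.
$$
For $|z|>\frac13$ this inequality follows from $|\nabla u|\le1$ alone.
Therefore, if $\alpha q<\kappa$,
$$
    [\nabla u]^q_{W^{\alpha,q}(B_5)}
    \le C2^q\int_{B_{10}}|z|^{\kappa-\alpha q-N}\,\dz
    \le\frac{C2^q}{\kappa-\alpha q},
$$
where $C=C(N,p,\kappa_o)$. Taking the $q$-th root and scaling back yields
\eqref{est:frac-grad}.
\end{proof}

\end{document}
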